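\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\MM}{\mathcal{M}(G)}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\That}{\widehat{\TT}}
\newcommand{\gammahat}{\widehat{\gamma}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\mcp}{(G,H,\widetilde{L},\rho)}

\begin{document}

\title[Cut and project schemes for measures]{Smooth cut and project schemes
for measures: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, in the original generality, of the three main theorems
of Lenz and Richard on cut and project schemes for measures. Admissibility
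makes the projected measure, tested against a fixed function, a uniform limit
of continuous functions on the torus. Strong almost periodicity, the group
structure of the hull, strict ergodicity and pure point spectrum are read off
from this, without the theory of almost periodic measures or of factors.
Autocorrelation and diffraction follow from three substitutions into a single
formula of Campbell type.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a class of measures which display long range order
without having to be periodic. Structures of this kind have served as models
of quasicrystals since the experiment \cite{SBGC}. The standard construction is
due to Meyer \cite{Mey}: one takes a lattice in a product $G\times H$, selects
points by means of a window in $H$, and projects them to $G$. The diffraction
of the resulting model sets was determined by Hof \cite{Hof} and Schlottmann
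\cite{Sch}.

Extending \cite{Ric}, Lenz and Richard \cite{LR} replaced the lattice by an
arbitrary lattice invariant measure $\rho$, and the window by a continuous
function $f$ obeying a decay condition called admissibility. Their main theorem
says that the projected measure is strongly almost periodic, and that its hull
is a quotient group of the torus, strictly ergodic, with pure point spectrum
and continuous eigenfunctions. Two companion theorems give the autocorrelation
and the diffraction. Our aim is
\begin{itemize}
\item to derive the main theorem directly from one uniform limit,
\item to derive both companion theorems from one integral formula.
\end{itemize}
No hypothesis is added. The groups need not be metrisable, $\rho$ and $f$ may
be complex, and $f$ need not be bounded or compactly supported. Beyond
integration theory, the only input for the main theorem is that the characters
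of a compact abelian group form an orthonormal basis. The other two theorems
also use Weil's formula for integration over a quotient group.

\smallskip

Let us compare this with the existing arguments. The proof of the main theorem
in \cite{LR} draws on Sections 4--7 of that paper. It uses a series of
estimates for admissible functions, inheritance results for factors from
\cite{BL2}, and a characterisation of strongly almost periodic measures by the
group property of their hull, proved in a product of Banach spaces. This
characterisation reappears in \cite{KL} and, abstractly, in \cite{LSS}; see
\cite{LS} for weakly almost periodic measures. It is also the starting point of
\cite[Sec.~4]{LLRSS}, the closest later treatment known to us, whose cut and
project examples have compactly supported weights. We need none of these three
ingredients. Continuity on the torus is proved first, and compactness of the
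torus then supplies both translation boundedness and the almost periods.

The diffraction formula of \cite{LR} rests on a Weyl theorem, on Hof's theorem
about intensities of Bragg peaks \cite{Hof}, and on the equivalence of pure
point diffraction and pure point dynamical spectrum \cite{BL}. Later approaches
use the spectral theorem and ergodic theorems \cite{Len} or, when $\rho$ is the
lattice Dirac comb, Poisson summation \cite{RS,FRSS}. Here, Fubini's theorem and
Parseval's identity take their place.

Several ideas below are borrowed. The map from the torus to the hull and the
transport of the group law along it are from \cite{LR}, as is the idea of
finding almost periods directly, carried out there for compactly supported $f$
(Lemma 7.3). Gou\'er\'e \cite{Gou} identified the autocorrelation of a point
process with the intensity of its Palm measure, and computed the latter for
Euclidean cut and project processes; see also \cite{DM}, and \cite{BBG} for
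complex weights. Our Lemma \ref{campbell} is the counterpart of his
computation, placed on the torus. Writing the autocorrelation as an $L^2$-norm
goes back to Dworkin \cite{Dwo}, and for regular model sets this norm is
computed on the quotient by the lattice in \cite{BHP}. Our contribution is the
short route from the definitions to all three theorems.

\smallskip

Section \ref{Measure} fixes notation, and Section \ref{Cut} states the
theorems. The main theorem is proved in Sections \ref{Study} and
\ref{Proofmain}. The autocorrelation is treated in Section \ref{Campbell} and
the diffraction in Section \ref{Fourier}. As a by-product, Section \ref{Kernel}
identifies the kernel of the factor map.

\section{Dynamical systems of measures and their diffraction}\label{Measure}

This section contains definitions only. Throughout, $G$ and $H$ are
$\sigma$-compact locally compact abelian groups. Their Haar measures $m_G$,
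$m_H$ are also written ${\rm d}t$, ${\rm d}h$, and $\Ghat$ is the dual of $G$.
For a function $\varphi$ on a group, we put
$\widetilde\varphi(t):=\overline{\varphi(-t)}$. The characteristic function of
a set $B$ is $1_B$.

\subsection{Dynamical systems}
Let $\alpha$ be a continuous action of $G$ on a compact Hausdorff space
$\varOmega$. It is \emph{minimal} if all orbits are dense, and \emph{uniquely
ergodic} if it has exactly one invariant probability measure $m$. A nonzero
$g\in L^2(\varOmega,m)$ is an \emph{eigenfunction} with \emph{eigenvalue}
$\chi\in\Ghat$ if $g\circ\alpha_{-t}=\chi(t)g$ for all $t\in G$. We speak of
\emph{pure point spectrum with continuous eigenfunctions} if the eigenfunctions
span a dense subspace and each has a continuous representative. A \emph{factor
map} between two systems is a continuous equivariant surjection.

\subsection{Measures and their hulls}
Measures are complex Radon measures, viewed as functionals on the compactly
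supported continuous functions. We write $|\nu|$ for the total variation of
$\nu$ and $\overline\nu$ for its complex conjugate. The space $\MM$ of measures
on $G$ has the vague topology, i.e., the Hausdorff topology of pointwise
convergence on $C_c(G)$. The group $G$ acts on it by
$(\alpha_t\nu)(\varphi):=\int\varphi(s+t)\dd\nu(s)$, and the closure
$\varOmega(\nu)$ of the orbit of $\nu$ is its \emph{hull}.

A measure $\nu$ is \emph{translation bounded} if $\sup_t|\nu|(t+K)<\infty$ for
all compact $K\subset G$. Such a measure is \emph{strongly almost periodic} if,
for all $\varphi\in C_c(G)$ and $\varepsilon>0$, the \emph{$\varepsilon$-periods}
of $\nu\ast\varphi$, i.e., the $p\in G$ with
$\|(\nu\ast\varphi)(\cdot-p)-\nu\ast\varphi\|_\infty\le\varepsilon$, are
relatively dense in $G$.

\subsection{Diffraction}
Let $\nu$ be translation bounded with uniquely ergodic hull, and let $m$ be
the invariant probability measure. As in \cite{BL,LR}, the
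\emph{autocorrelation} of $\nu$ is
\begin{equation}\label{defgamma}
\gamma(\varphi):=\int_{\varOmega(\nu)}\int_G\int_G
\varphi(s-t)\,\psi(t)\dd\omega(s)\dd\overline\omega(t)\dd m(\omega),
\qquad\varphi\in C_c(G),
\end{equation}
where $\psi\in C_c(G)$ is any function with integral one. The \emph{diffraction
measure} is its Fourier transform. This is the measure $\gammahat$ on $\Ghat$,
unique by \cite[Thm.~2.1]{AG}, such that
\begin{equation}\label{defhat}
\gamma(\varphi\ast\widetilde\varphi)=\int_{\Ghat}|\check\varphi|^2\dd\gammahat
\quad\text{for all }\varphi\in C_c(G),\qquad\text{where }
\check\varphi(\chi):=\int_G\chi(t)\varphi(t)\dd t.
\end{equation}
Relatively compact measurable sets $B_n\subset G$ of positive measure form a
\emph{van Hove sequence} if $m_G(\partial^KB_n)/m_G(B_n)\to0$ for all compact
$K\subset G$, where
\[
\partial^KB:=\big((K+B)\setminus B^\circ\big)\cup
\big((-K+\overline{G\setminus B})\cap B\big).
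\]
Note that, for $K=-K$, this set contains every $t$ such that $t+K$ meets both
$B$ and $G\setminus B$.

\section{Measure cut and project schemes: Main results}\label{Cut}

\begin{definition}[\cite{LR}]
A \emph{measure cut and project scheme} $\mcp$ consists of a discrete cocompact
subgroup $\Lt$ of $G\times H$, projecting injectively to $G$ and densely to
$H$, and an $\Lt$-invariant measure $\rho$ on $G\times H$. A continuous
$f:H\to\CC$ is \emph{admissible} if, given $\varphi\in C_c(G)$ and
$\varepsilon>0$, some compact $Q\subset H$ satisfies
\begin{equation}\label{adm}
\sup_{(s,k)\in G\times H}\int_{G\times H}|\varphi(s+t)f(k+h)|\,
\big(1-1_Q(k+h)\big)\dd|\rho|(t,h)\le\varepsilon.
\end{equation}
\end{definition}

The \emph{torus} is the compact group $\TT:=(G\times H)/\Lt$ with Haar
probability measure ${\rm d}\xi$. We write $[s,k]$ for the coset of $(s,k)$ and
put $\iota(t):=[t,0]$ and $\kappa(h):=[0,h]$. Since $\Lt$ projects densely to
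$H$, the subgroup $\iota(G)$ is dense in $\TT$. Let $G$ act on $\TT$ by
$\beta_t(\xi):=\xi+\iota(t)$. For $\xi=[s,k]$ and $\varphi\in C_c(G)$, set
\begin{equation}\label{defmu}
\mu(\xi)(\varphi):=\mu_\varphi(\xi):=
\int_{G\times H}\varphi(s+t)f(k+h)\dd\rho(t,h),\qquad \nu_f:=\mu(0).
\end{equation}
The following are Theorems 3.1--3.3 of \cite{LR}. The first is the main
theorem.

\begin{theorem}\label{main}
Let $\mcp$ be a measure cut and project scheme and $f$ be continuous and
admissible.
\begin{itemize}
\item[(a)] The measure $\nu_f$ is translation bounded and strongly almost
periodic. There is exactly one way to make $\varOmega(\nu_f)$ an abelian
topological group for which $t\mapsto\alpha_t\nu_f$ is a continuous
homomorphism.
\item[(b)] The map $\mu$ is a factor map from $(\TT,\beta)$ onto
$(\varOmega(\nu_f),\alpha)$ and a group homomorphism.
\item[(c)] The system $(\varOmega(\nu_f),\alpha)$ is minimal and uniquely
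ergodic, and it has pure point spectrum with continuous eigenfunctions. Every
eigenvalue has the form $\lambda\circ\iota$ with $\lambda\in\That$.
\end{itemize}
\end{theorem}

To state the other two, we recall Weil's formula \cite[Sec.~33]{Loo}. Each
$\Lt$-invariant measure $\sigma$ on $G\times H$ determines a measure
$\sigma_\TT$ on $\TT$, the image of its restriction to a fundamental cell, such
that
\begin{equation}\label{weil}
\int_{G\times H}g\dd\sigma=\int_\TT\,\sum_{x\in\eta}g(x)\dd\sigma_\TT(\eta)
\end{equation}
for $g\in C_c(G\times H)$. The sum runs over the countable coset $\eta$. We
have $|\sigma_\TT|=|\sigma|_\TT$. By monotone and dominated convergence,
\eqref{weil} extends to continuous $g$ if $g,\sigma\ge0$ or if $g$ is
$|\sigma|$-integrable. For $\sigma=m_G\times m_H$, one has
$\sigma_\TT=D\dd\xi$, where $D>0$ is the volume of a fundamental cell.

\begin{theorem}\label{auto}
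In the situation of Theorem \ref{main}, let $\rho\ne0$. Then $f\in L^1(H)$, so
that $f\ast\widetilde f$ is defined almost everywhere. For $\varphi\in C_c(G)$
and $\zeta\in\TT$, put
\[
\gamma_\zeta(\varphi):=\frac1D\sum_{(s,h)\in\zeta}
\varphi(s)\,(f\ast\widetilde f)(h).
\]
Then $\gamma_{\xi-\eta}(\varphi)$ exists for
$|\rho_\TT|\times|\rho_\TT|$-almost all $(\xi,\eta)$, and the autocorrelation
of $\nu_f$ is
\[
\gamma(\varphi)=\int_\TT\int_\TT\gamma_{\xi-\eta}(\varphi)
\dd\rho_\TT(\xi)\dd\overline{\rho_\TT}(\eta).
\]
For $\rho=\sum_{x\in\Lt}\delta_x$, we have $f\in L^2(H)$, the convolution
$f\ast\widetilde f$ exists everywhere, and $\gamma=\gamma_0$.
\end{theorem}

\begin{theorem}\label{diff}
In the situation of Theorem \ref{auto}, the diffraction measure of $\nu_f$ is
\[
\gammahat=\sum_{\lambda\in\That}|c_\lambda|^2\,\delta_{\lambda\circ\iota},
\qquad
c_\lambda:=\frac{\rho_\TT(\overline\lambda)}{D}
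\int_Hf(h)\,\lambda(\kappa(h))\dd h.
\]
Along every van Hove sequence $(B_n)$,
\[
c_\lambda=\lim_{n\to\infty}\frac1{m_G(B_n)}
\int_{B_n}\overline{\lambda(\iota(t))}\dd\nu_f(t).
\]
\end{theorem}

\noindent\textbf{Remark.} Our numbering refers to the arXiv version of
\cite{LR}. Its statements differ from the above in three details.

(a) There, $\beta$ has the opposite sign in Section 3, and our sign in Section
5. Ours is the one for which \eqref{defmu} is equivariant. The two actions are
conjugate under $\xi\mapsto-\xi$.

(b) The factor printed there as $\rho_\TT(\lambda)$ has to be read as the
Fourier coefficient $\rho_\TT(\overline\lambda)$. This is seen from $G=\RR$,
$H=\{0\}$, $\Lt=\ZZ$ and $\rho=\sum_n\delta_{n+1/4}$.

(c) The trivial case $\rho=0$ is not excluded there. In that case $\nu_f$,
$\gamma$ and $\gammahat$ vanish, but every continuous $f$ is admissible,
integrable or not.

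\section{Admissibility and continuity}\label{Study}

From now on, $\mcp$ and a continuous admissible $f$ are fixed. Condition
\eqref{adm} also holds for the pair $|f|$, $|\rho|$, and we write $\mu^+$ for
the map \eqref{defmu} formed with this pair. Admissibility enters our
arguments only through the next lemma.

\begin{lemma}\label{cont}
For $\varphi\in C_c(G)$, the integral \eqref{defmu} converges absolutely, and
$\mu_\varphi,\mu^+_\varphi\in C(\TT)$. The map $\mu:\TT\to\MM$ is continuous,
its values are translation bounded, and
\begin{equation}\label{equi}
\mu(\xi+\iota(t))=\alpha_t\mu(\xi)\qquad\text{for all }\xi\in\TT,\ t\in G.
\end{equation}
\end{lemma}

\begin{proof}
If $f$ has compact support, we integrate translates of a fixed element of
$C_c(G\times H)$ against $\rho$, and the result is continuous in $(s,k)$. In
general, take $Q$ as in \eqref{adm} and $u\in C_c(H)$ with $1_Q\le u\le1$.
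Replacing $f$ by $uf$ changes the integrand by at most $\varepsilon$ in
$L^1(|\rho|)$, for all $(s,k)$. Hence the integral converges absolutely and is
a uniform limit of continuous functions of $(s,k)$. It is $\Lt$-periodic
because $\rho$ is. Thus $\mu_\varphi\in C(\TT)$, and \eqref{equi} is clear from
\eqref{defmu}. The same applies to $\mu^+$.

The functional $\mu^+(\xi)$ is positive, and
$|\mu_\varphi|\le\mu^+_{|\varphi|}$. So $\mu(\xi)$ is a measure with
$|\mu(\xi)|\le\mu^+(\xi)$. It is translation bounded, as for
$0\le\psi\in C_c(G)$ and $t\in G$
\begin{equation}\label{tb}
\int_G\psi(s-t)\dd|\mu(\xi)|(s)\le\mu^+_\psi(\xi-\iota(t))
\le\|\mu^+_\psi\|_\infty<\infty.
\end{equation}
Finally, continuity of $\mu$ just means continuity of all $\mu_\varphi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proofmain}

Each step combines Lemma \ref{cont} with the density of $\iota(G)$ in $\TT$.
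Write $\varOmega:=\varOmega(\nu_f)$ and $j(t):=\alpha_t\nu_f=\mu(\iota(t))$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Almost periods.} For $\varphi\in C_c(G)$, equation \eqref{equi} gives
$(\nu_f\ast\varphi)(t)=b(-\iota(t))$ with $b:=\mu_{\varphi(-\cdot)}\in C(\TT)$.
The set $U:=\{\eta\in\TT:\|b(\cdot+\eta)-b\|_\infty<\varepsilon\}$ is open and
nonempty, and $\iota^{-1}(U)$ consists of $\varepsilon$-periods of
$\nu_f\ast\varphi$. The sets $\iota(t)+U$ cover $\TT$, so finitely many of them
do. Hence finitely many translates of $\iota^{-1}(U)$ cover $G$, and $\nu_f$ is
strongly almost periodic.

\smallskip

\emph{The factor map.} The set $\mu(\TT)$ is compact and contains the orbit
$j(G)$ as a dense subset. It therefore equals $\varOmega$, and $\mu$ is a
factor map by \eqref{equi}.

\smallskip

\emph{The group law.} If $\mu(\xi)=\mu(\xi')$, then $\mu(\xi+\cdot)$ and
$\mu(\xi'+\cdot)$ agree on $\iota(G)$ by \eqref{equi}, hence everywhere.
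Applying this to each summand, we see that
\[
\mu(\xi)\dotplus\mu(\eta):=\mu(\xi+\eta)
\]
is well defined. It makes $\varOmega$ an abelian group, and $\mu$ and $j$
homomorphisms. Subtraction on $\varOmega$ is continuous, because its
composition with $\mu\times\mu$ is continuous, and a continuous surjection of
compact Hausdorff spaces is a quotient map. Any continuous group law for which
$j$ is a homomorphism agrees with $\dotplus$ on $j(G)\times j(G)$, hence
everywhere. This proves (a) and (b).

\smallskip

\emph{The dynamics.} By \eqref{equi}, $\alpha_t$ is the translation by $j(t)$
in the compact group $\varOmega$. So all orbits are dense, and Haar measure is
invariant. If $m$ is any invariant probability measure and $g\in C(\varOmega)$,
the continuous function $\omega\mapsto\int g(\omega\dotplus\cdot)\dd m$ is
constant on $j(G)$, hence constant. Thus $m$ is Haar measure.

The characters $e$ of $\varOmega$ form an orthonormal basis of
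$L^2(\varOmega,m)$, see \cite[Ch.~4]{Fol}. Each is a continuous eigenfunction,
with eigenvalue $\overline{e\circ j}=\lambda\circ\iota$, where
$\lambda:=\overline{e\circ\mu}\in\That$. These eigenvalues are distinct, as
$j(G)$ is dense. Since eigenfunctions to different eigenvalues are orthogonal,
every eigenfunction is a multiple of a character. This proves (c).
\end{proof}

\section{A Campbell formula and the proof of Theorem \ref{auto}}
\label{Campbell}

In the remaining sections, $\rho\ne0$. By \eqref{weil}, definition
\eqref{defmu} reads
\begin{equation}\label{fold}
\mu_\varphi(\xi)=\int_\TT\,\sum_{(t,h)\in\xi+\eta}\varphi(t)f(h)
\dd\rho_\TT(\eta).
\end{equation}
Integration over $\xi$ turns the sum into a Haar integral. This yields the
following formula, in which $P$ plays the role of a Palm measure.

\begin{lemma}\label{campbell}
The function $f$ is integrable, so that
\[
P(b):=\frac1D\int_\TT\int_Hb(\kappa(h)-\eta)\,f(h)\dd h\dd\rho_\TT(\eta),
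\qquad b\in C(\TT),
\]
defines a measure on $\TT$. For all $\varPhi\in C_c(\TT\times G)$,
\begin{equation}\label{key}
\int_\TT\int_G\varPhi(\xi,t)\dd\mu(\xi)(t)\dd\xi
=\int_\TT\int_G\varPhi(\zeta+\iota(t),t)\dd t\dd P(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{fold} into the left hand side, interchange the integrals, and
apply \eqref{weil} to $m_G\times m_H$, with $\xi+\eta$ as the variable. We
obtain
\begin{multline*}
\int_\TT\int_\TT\,\sum_{(t,h)\in\xi+\eta}\varPhi([t,h]-\eta,t)\,f(h)
\dd\xi\dd\rho_\TT(\eta)\\
=\frac1D\int_\TT\int_H\int_G\varPhi([t,h]-\eta,t)\,f(h)
\dd t\dd h\dd\rho_\TT(\eta).
\end{multline*}
As $[t,h]=\kappa(h)+\iota(t)$, this is the right hand side.

To justify these steps, perform them first with $|\varPhi|$, $|f|$ and
$|\rho|$, where Tonelli's theorem applies. We have
$|\varPhi(\xi,t)|\le\psi(t)$ for some $\psi\in C_c(G)$, so the common value is
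at most $\|\mu^+_\psi\|_\infty<\infty$. In particular, the choice
$\varPhi(\xi,t)=\psi(t)\ge0$ gives
$|\rho_\TT|(\TT)\,\|\psi\|_1\|f\|_1\le D\|\mu^+_\psi\|_\infty$, whence
$f\in L^1(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
The image of ${\rm d}\xi$ under $\mu$ is invariant and thus equals $m$. For
$\omega=\mu(\xi)$, the innermost integral in \eqref{defgamma} is
$\mu_\varphi(\xi-\iota(t))\psi(t)$. Let $\varPhi(\xi,t)$ be the complex
conjugate of this expression. Then \eqref{key} becomes
\begin{equation}\label{gammaP}
\overline{\gamma(\varphi)}=P(\overline{\mu_\varphi}).
\end{equation}
By the definition of $P$ and \eqref{fold}, this means
\[
\gamma(\varphi)=\frac1D\int_\TT\int_H\int_\TT\,\sum_{(s,h)\in\xi-\eta}
\varphi(s)\,f(h+k)\,\overline{f(k)}
\dd\rho_\TT(\xi)\dd k\dd\overline{\rho_\TT}(\eta).
\]
With absolute values throughout, the right hand side is at most
$D^{-1}\|\mu^+_{|\varphi|}\|_\infty\|f\|_1|\rho_\TT|(\TT)$. So we may
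integrate over $k$ first, which produces $(f\ast\widetilde f)(h)$. Fubini's
theorem gives both the existence of $\gamma_{\xi-\eta}(\varphi)$ almost
everywhere and the stated formula. (As $G$ is $\sigma$-compact, one null set
serves for all $\varphi$.)

If $\rho=\sum_{x\in\Lt}\delta_x$, then $\rho_\TT=\delta_0$, so that
$\gamma=\gamma_0$. Moreover, $|f(h)|\le\mu^+_\psi(\kappa(h))$ for $\psi\ge0$
with $\psi(0)=1$. Thus $f$ is bounded as well as integrable. It follows that
$f\in L^2(H)$ and that $f\ast\widetilde f$ exists everywhere.
\end{proof}

\section{Parseval's identity and the proof of Theorem \ref{diff}}
\label{Fourier}

Two further substitutions into \eqref{key} give the diffraction measure. The
first recovers the Fourier coefficients of $\mu_\varphi$, which are computed in
\cite[Prop.~12.2]{LR} for a different purpose. The limit formula then follows
by the usual smoothing argument, compare \cite[Lemma~1.1]{Sch},
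\cite[Lemma~9.2]{LR} and \cite{Len}.

\begin{proof}[Proof of Theorem \ref{diff}]
Note that $P(\lambda)=c_\lambda$. So $\varPhi(\xi,t)=\lambda(\xi)\varphi(t)$
gives
\begin{equation}\label{coeff}
\int_\TT\lambda(\xi)\,\mu_\varphi(\xi)\dd\xi
=c_\lambda\,\check\varphi(\lambda\circ\iota).
\end{equation}
Next, take $\varPhi(\xi,t)=\overline{\mu_\varphi(\xi)}\varphi(t)$. By
\eqref{equi}, we have
$\int_G\mu_\varphi(\zeta+\iota(t))\overline{\varphi(t)}\dd t
=\mu_{\varphi\ast\widetilde\varphi}(\zeta)$, so \eqref{key} reads
$\int_\TT|\mu_\varphi|^2\dd\xi
=P(\overline{\mu_{\varphi\ast\widetilde\varphi}})$. Now \eqref{gammaP},
Parseval's identity and \eqref{coeff} show
\[
\gamma(\varphi\ast\widetilde\varphi)=\int_\TT|\mu_\varphi|^2\dd\xi
=\sum_{\lambda\in\That}|c_\lambda|^2\,|\check\varphi(\lambda\circ\iota)|^2.
\]
Each point of $\Ghat$ has a neighbourhood on which $|\check\varphi|\ge1$ for
some $\varphi$. Hence $\sum_\lambda|c_\lambda|^2\delta_{\lambda\circ\iota}$ is
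locally finite, and it equals $\gammahat$ by \eqref{defhat}.

\smallskip

We turn to the limit. For $b\in C(\TT)$,
\begin{equation}\label{mean}
\frac1{m_G(B_n)}\int_{B_n}b(-\iota(t))\dd t\longrightarrow\int_\TT b\dd\xi.
\end{equation}
Indeed, the averages define probability measures on $\TT$. Since
$B_n\triangle(s+B_n)\subset\partial^{\{0,\pm s\}}B_n$ for $s\in G$, each of
their vague accumulation points is invariant under $\iota(G)$, and is therefore
Haar measure.

Let $\chi:=\lambda\circ\iota$, choose $0\le\psi\in C_c(G)$ with integral one,
and put $b:=\lambda\,\mu_{\overline\chi\psi}$. Then
$b(-\iota(t))=\int\overline{\chi(s)}\psi(s-t)\dd\nu_f(s)$, and
$\int_\TT b\dd\xi=c_\lambda$ by \eqref{coeff}. So \eqref{mean} says
\[
\frac1{m_G(B_n)}\int_G\overline\chi\,(1_{B_n}\ast\psi)\dd\nu_f
\longrightarrow c_\lambda.
\]
The functions $1_{B_n}\ast\psi$ and $1_{B_n}$ take values in $[0,1]$. It thus
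remains to show $|\nu_f|(E_n)=o(m_G(B_n))$ for the set $E_n$ on which they
differ. Let $K=-K$ be a compact set containing $0$ and the support of $\psi$.
If $s\in E_n$, then $s+K$ meets both $B_n$ and its complement. If also
$\psi(s-t)\ne0$, then so does $t+K+K$, and $t\in\partial^{K+K}B_n$. By
\eqref{tb},
\[
|\nu_f|(E_n)=\int_G\int_{E_n}\psi(s-t)\dd|\nu_f|(s)\dd t
\le\|\mu^+_\psi\|_\infty\,m_G(\partial^{K+K}B_n)=o(m_G(B_n)).\qedhere
\]
\end{proof}

\section{The kernel of the factor map}\label{Kernel}

A sufficient condition for injectivity of $\mu$ is given in
\cite[Thm.~12.1]{LR}. Formula \eqref{coeff} yields one that is also necessary.
Alternatively, it can be deduced from the fact that the Bragg peaks generate
the group of eigenvalues \cite{BL}.

\begin{coro}
Let $S:=\{\lambda\in\That:c_\lambda\ne0\}$. The kernel of $\mu$ is the
annihilator of $S$ in $\TT$. In particular, $\mu$ is an isomorphism if and only
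if $S$ generates $\That$.
\end{coro}

\begin{proof}
As $\mu$ is a homomorphism, $\eta$ lies in its kernel if and only if
$\mu_\varphi(\cdot-\eta)=\mu_\varphi$ for all $\varphi\in C_c(G)$. By
\eqref{coeff}, this is equivalent to
$(\lambda(\eta)-1)\,c_\lambda\,\check\varphi(\lambda\circ\iota)=0$ for all
$\lambda$ and $\varphi$, i.e., to $\lambda(\eta)=1$ for all $\lambda\in S$. The
last statement follows by Pontryagin duality.
\end{proof}

\end{document}
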